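\documentclass[12pt,reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bonds}{\mathcal{B}}
\newcommand{\Cells}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Wz}{\mathscr{W}_0}
\newcommand{\Hs}{\dot{\mathscr{W}}^{1,2}}
\newcommand{\yh}{\hat{y}}
\newcommand{\alh}{\hat{\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Existence of a Globally Stable Screw Dislocation]{A Short Proof of the Existence of a Globally Stable Screw Dislocation}
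\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hudson and Ortner proved that an anti-plane lattice model with a periodic pair potential has a globally stable equilibrium of net Burgers vector one. We give a short, self-contained proof. The main step is to view the dislocation cores as the poles and zeros of a rational function, and to place the origin at a pole whose residue has the largest modulus. No branch cut geometry or concentration compactness is needed. The argument also removes the quantitative lower bound on the potential assumed in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

A screw dislocation is a line defect around which the planes of a crystal join into a helical ramp \cite{HL}. Linear elasticity describes the strain far from the line, but the core requires an atomistic model. In such a model even the existence of a ground state is not obvious. The dislocation has infinite energy, it can be translated at no cost, and any number of dislocation dipoles may form around it.

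Working in the discrete framework of Ariza and Ortiz \cite{AO}, Hudson and Ortner \cite{HO} proved that a ground state exists for anti-plane displacements of a triangular lattice. They join the cores by minimal branch cuts, straighten the cuts, and estimate the interaction of each dipole with a central core. The resulting loss is proportional to the number of dipoles. It is absorbed by comparing two explicit constants, which requires the hypothesis
\begin{equation}\label{eq:psi5}
  \psi(r)\ge\tfrac12\psi''(0)r^2\qquad\text{for }|r|\le\tfrac12
\end{equation}
on the pair potential $\psi$. A concentration compactness argument completes their proof.

We know of no other proof of their theorem, but several results are close to it. In bounded domains, the energy of discrete dislocations and XY vortices has been expanded by $\Gamma$-convergence, using ball constructions \cite{ADGP,DL}. Garroni, Petrache and Spadaro \cite{GPS} show that, for suitable boundary data, dipoles can be removed without raising the energy. Building on this, Garban and de Montgolfier \cite[Proposition 1.4]{GM} obtain non-constant ground states of the XY model on $\Z^2$; their statement does not prescribe the degree or the far field. Configurations with several dislocations are constructed in \cite{HO2}, with the stability of a single core as a hypothesis.

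In the present work we estimate all dipoles at once. If there are $N+1$ positive and $N$ negative cores, the quotient of monic polynomials with these poles and zeros has residues summing to one. Some residue therefore has modulus at least $1/(N+1)$. The logarithm of that modulus is precisely the Coulomb interaction of the corresponding core with all the others. The total loss is thus of order $\log(N+1)$ rather than $N$, and any positive core energy absorbs it. In particular \eqref{eq:psi5} can be dropped, although it was expected in \cite[\S3.1]{HO} that some such condition would be needed.

From \cite{HO} we retain the model, the idea of moving a positive core to the origin, and the observation that the $\ell^2$ norm of the excess strain controls the number and net sign of the additional cores. Subtracting a divergence-free field from the reference strain follows \cite[Lemma 4.3]{HO2}, and logarithmic cut-offs are classical. Algebraic identities are also an established tool for planar Coulomb gases: see \cite{Fr} for the Cauchy determinant and \cite{AR} for Lagrange interpolation. We have not seen the largest residue used to select a core. No result from these works is assumed below.

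\subsection{Outline}
We fix notation in \S\ref{sec:prelim} and state the main result, Theorem \ref{th:main}, in \S\ref{sec:main}. In \S\ref{sec:energy} we compute the interaction with the linear elastic dislocation and state the variational form of the result, Theorem \ref{th:min}. Both theorems are proved in \S\ref{sec:proof}.

\section{Geometric and Topological Preliminaries}\label{sec:prelim}

\subsection{The lattice complex}
Identify $\R^2$ with $\CC$, and let
\[
  \Lambda:=\tfrac12+\tfrac{\sqrt3}{6}i+\Z+e^{i\pi/3}\Z,
  \qquad
  \Bonds:=\{(\xi,\eta)\in\Lambda^2 : |\xi-\eta|=1\}
\]
be the triangular lattice and its oriented \emph{bonds}. A \emph{cell} is a unit triangle of $\Lambda$, oriented anticlockwise. We identify each cell with its barycentre, so that the set of cells $\Cells$ is a subset of $\CC$ containing $0$. For $b=(\xi,\eta)$ put
\[
  -b:=(\eta,\xi),\quad e_b:=\eta-\xi,\quad m_b:=\tfrac12(\xi+\eta),\quad
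  d_b:=|m_b|,\quad b^\pm:=m_b\pm\tfrac{i}{2\sqrt3}e_b.
\]
Thus $b^+$ and $b^-$ are the cells to the left and right of $b$, and $b\in\partial C$ exactly when $C=b^+$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|_2$ for the pairing and norm of $\ell^2(\Bonds)$. We shall use that $\sum_b d_b^{-3}<\infty$ and that $\sum_{d_b\le R+1}d_b^{-2}\lesssim\log R$ for $R\ge2$.

A \emph{1-form} is a map $\beta:\Bonds\to\R$ with $\beta_{-b}=-\beta_b$. For a \emph{displacement} $y:\Lambda\to\R$, a function $g:\Cells\to\R$ and a 1-form $\beta$, define
\[
  Dy_b:=y(\eta)-y(\xi),\qquad D^*g_b:=g(b^+)-g(b^-),\qquad
  \curl\beta(C):=\sum_{b\in\partial C}\beta_b.
\]
Since the plane is simply connected, $\curl\beta=0$ if and only if $\beta=Dy$ for some $y$. If $g$ or $\beta$ has finite support, then rearranging the sum gives
\begin{equation}\label{eq:parts}
  \ip{D^*g}{\beta}=2\sum_{C\in\Cells}g(C)\curl\beta(C).
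\end{equation}
Finally, fix $\xi_0\in\Lambda$. Let $\Hs$ be the space of displacements $u$ with $u(\xi_0)=0$ and $Du\in\ell^2(\Bonds)$, normed by $\|Du\|_2$. Let $\Wz$ be the subspace on which $Du$ has finite support.

\subsection{The Burgers vector}
The set $[Dy]$ of \emph{bond length 1-forms} of $y$ consists of the 1-forms $\alpha$ such that $|\alpha_b|\le\frac12$ and $Dy_b-\alpha_b\in\Z$ for every $b$. For such a form, $\curl\alpha(C)$ is an integer of modulus at most $\frac32$, so it belongs to $\{-1,0,1\}$. The cells where it equals $1$ or $-1$ are the \emph{positive} or \emph{negative cores} of $\alpha$.

\begin{definition}[Net Burgers Vector]
If $\alpha\in[Dy]$ and $\alpha_b\to0$ as $d_b\to\infty$, then $\alpha$ has finitely many cores, and we set $B[y]:=\sum_C\curl\alpha(C)$.
\end{definition}

In this situation any two elements of $[Dy]$ differ on only finitely many bonds. By \eqref{eq:parts} with $g=1$, they give the same value of $B[y]$.

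\section{Main Result}\label{sec:main}

\subsection{Energy difference functional}
Throughout, the potential $\psi:\R\to\R$ satisfies:
\begin{itemize}
\item[(H1)] $\psi$ is continuous and 1-periodic;
\item[(H2)] $\psi(r)>0$ for $r\notin\Z$;
\item[(H3)] $\psi(r)=\frac\mu2r^2+O(|r|^3)$ as $r\to0$, for some $\mu>0$.
\end{itemize}

\begin{remark}
The potentials of \cite{HO} are continuous, 1-periodic, even and $C^4$ near $0$, vanish exactly on $\Z$, and have $\psi''(0)>0$. They therefore satisfy (H1)--(H3). So does the XY potential $1-\cos2\pi r$, which violates \eqref{eq:psi5}.
\end{remark}

Whenever the series converges absolutely, we write
\[
  E(y;\tilde y):=\sum_{b\in\Bonds}\big[\psi(Dy_b)-\psi(D\tilde y_b)\big].
\]

\begin{definition}[Stable Equilibrium]
We call $y$ a \emph{globally stable equilibrium} if $E(y+v;y)\ge0$ for every $v\in\Wz$.
\end{definition}

\subsection{Statement of the main result}
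The following is the theorem of \cite[\S3.2]{HO}, under our weaker hypotheses.

\begin{theorem}\label{th:main}
If $\psi$ satisfies \textup{(H1)--(H3)}, then there is a globally stable equilibrium $y$ with $B[y]=1$.
\end{theorem}

\section{Analysis of the Energy Difference Functional}\label{sec:energy}

\subsection{The reference displacement}
The linear elastic dislocation is $\yh(\xi):=\frac1{2\pi}\arg\xi$, with $\arg\xi\in[0,2\pi)$. In terms of the principal logarithm, its bond length 1-form is
\[
  \alh_{(\xi,\eta)}:=\tfrac1{2\pi}\im\log(\eta/\xi).
\]
Being the winding number of $\partial C$ about the origin, $\curl\alh(C)$ equals $1$ for $C=0$ and vanishes otherwise.

Define $G:\Cells\to\R$ by $G(0):=0$ and $G(C):=-\log|C|$ for $C\ne0$. For $|h|\le1$ and large $|m|$, we have $\log\frac{m+h}{m-h}=\frac{2h}m+O(|m|^{-2})$. Taking $m=m_b$, and $h=\frac12e_b$ or $h=\frac{i}{2\sqrt3}e_b$, gives
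\begin{equation}\label{eq:expand}
  \alh_b=\frac1{2\pi}\im\frac{e_b}{m_b}+O(d_b^{-2}),\qquad
  D^*G_b=\frac1{\sqrt3}\im\frac{e_b}{m_b}+O(d_b^{-2}).
\end{equation}
Hence both forms are $O(d_b^{-1})$, and
\begin{equation}\label{eq:conj}
  \alh=\kappa D^*G+\rho,\qquad\text{where }\kappa:=\tfrac{\sqrt3}{2\pi}\text{ and }\rho\in\ell^2(\Bonds).
\end{equation}

\begin{lemma}\label{lem:coulomb}
Let $\beta\in\ell^2(\Bonds)$ be a 1-form with integer-valued curl. Then $\curl\beta$ has finite support, and
\begin{equation}\label{eq:neutral}
  \sum_C|\curl\beta(C)|^2\le3\|\beta\|_2^2,\qquad \sum_C\curl\beta(C)=0.
\end{equation}
If moreover $\beta_b=O(d_b^{-2})$, then
\begin{equation}\label{eq:coulomb}
  \ip{\alh}{\beta}=2\kappa\sum_CG(C)\curl\beta(C)+\ip{\rho}{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The inequality follows from Cauchy--Schwarz on each cell, and it implies that the support is finite.

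The function $G_R:=\max\{G+\log R,0\}$ has finite support. For large $R$ it equals $G+\log R$ on the support of $\curl\beta$, so \eqref{eq:parts} gives
\[
  \tfrac12\ip{D^*G_R}{\beta}=\sum_CG(C)\curl\beta(C)+\log R\,\sum_C\curl\beta(C).
\]
We have $|(D^*G_R)_b|\le|D^*G_b|\lesssim d_b^{-1}$, and $(D^*G_R)_b=0$ for $d_b>R+1$. By Cauchy--Schwarz the left-hand side is $O(\sqrt{\log R})$, so the coefficient of $\log R$ vanishes.

If $\beta_b=O(d_b^{-2})$, the left-hand side tends to $\frac12\ip{D^*G}{\beta}$ by dominated convergence. Together with \eqref{eq:conj}, this proves \eqref{eq:coulomb}.
\end{proof}

Applying the lemma to $\beta=\alpha-\alh$, we see that
\begin{equation}\label{eq:B1}
  B[y]=1\qquad\text{whenever }\alpha\in[Dy]\text{ and }\alpha-\alh\in\ell^2(\Bonds).
\end{equation}

\subsection{Extension of the energy difference functional}
Put
\[
  \Phi(t,s):=\psi(t+s)-\psi(t)-\mu ts.
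\]
Since $\psi$ is bounded, the estimate in (H3) holds on all of $\R$. Therefore
\begin{align}
  \big|\Phi(t,s)-\tfrac\mu2s^2\big|&\lesssim|t|^3+|t+s|^3 &&\text{for }s,t\in\R,\label{eq:taylor}\\
  |\Phi(t,s)|&\lesssim s^2+|t|^3 &&\text{for }s\in\R,\ |t|\le\tfrac12.\label{eq:upper}
\end{align}
Here \eqref{eq:upper} follows from \eqref{eq:taylor} if $|s|\le1$, and from the boundedness of $\psi$ if $|s|>1$.

The next lemma is needed only for the variational form of the result.

\begin{lemma}\label{lem:ext}
The space $\Wz$ is dense in $\Hs$, and $\E(u):=E(\yh+u;\yh)$ extends continuously from $\Wz$ to $\Hs$. The extension satisfies
\begin{equation}\label{eq:cocycle}
  \E(u+v)-\E(u)=E(\yh+u+v;\yh+u)\qquad\text{for }u\in\Hs,\ v\in\Wz.
\end{equation}
\end{lemma}

\begin{proof}
The truncations of $u\in\Hs$ at heights $\pm M$ tend to $u$ in $\Hs$ by dominated convergence, so it suffices to approximate bounded $u$. Let $\chi_R(\xi)$ be $1-\log|\xi|/\log R$, truncated to $[0,1]$. Then $\chi_Ru\in\Wz$, $\chi_R\to1$ pointwise, and $\|D\chi_R\|_2^2\lesssim1/\log R$. The identity
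\[
  D(\chi_Ru)_b=\chi_R(\eta)Du_b+u(\xi)(D\chi_R)_b,\qquad b=(\xi,\eta),
\]
now shows that $D(\chi_Ru)\to Du$ in $\ell^2(\Bonds)$.

For $u\in\Wz$, periodicity and \eqref{eq:coulomb} with $\beta=Du$ give
\[
  \E(u)=\sum_b\Phi(\alh_b,Du_b)+\mu\ip{\rho}{Du}.
\]
By \eqref{eq:upper}, this series converges for every $u\in\Hs$, and its tails are uniformly small along any convergent sequence in $\Hs$. Each term is continuous, so the formula defines a continuous extension. Finally, \eqref{eq:cocycle} is clear for $u\in\Wz$, and both sides are continuous in $u$.
\end{proof}

\subsection{The variational problem}
We shall also prove the following refinement, which corresponds to \cite[Theorem 4.5]{HO}.

\begin{theorem}\label{th:min}
If $\psi$ satisfies \textup{(H1)--(H3)}, then $\E$ attains its infimum over $\Hs$. The equilibrium in Theorem \ref{th:main} may be taken to be $\yh+u$, with $u$ a minimiser.
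\end{theorem}

\section{Proof of Theorems \ref{th:main} and \ref{th:min}}\label{sec:proof}

We work in the class
\[
  \A:=\big\{y:\Lambda\to\R \;:\; \alpha_b-\alh_b=O(d_b^{-2})\text{ for some, hence every, }\alpha\in[Dy]\big\},
\]
where the implied constant may depend on $y$. This class contains $\yh$, and is preserved by adding elements of $\Wz$ or integer-valued functions. For $y\in\A$, $\alpha\in[Dy]$ and $\beta:=\alpha-\alh$, we have
\begin{equation}\label{eq:split}
  E(y;\yh)=\sum_b\Phi(\alh_b,\beta_b)+\mu\ip{\alh}{\beta}.
\end{equation}
All three series converge absolutely, since their terms are $O(d_b^{-3})$ by \eqref{eq:expand} and \eqref{eq:upper}.

\subsection{An elementary lower bound}
The first term in \eqref{eq:split} can be estimated bond by bond.

\begin{lemma}\label{lem:lower}
There are $c,K>0$ such that $\Phi(t,a-t)\ge c(a-t)^2-K|t|^3$ for all $a,t\in[-\frac12,\frac12]$.
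\end{lemma}

\begin{proof}
By (H1)--(H3), there are $\lambda,L>0$ with $\lambda r^2\le\psi(r)\le Lr^2$ for $|r|\le\frac12$. Fix $\epsilon\in(0,1]$ with $(L+2\mu)\epsilon\le\lambda/2$. If $|t|\le\epsilon|a|$, then $|a-t|\le2|a|$, and so
\[
  \Phi(t,a-t)\ge(\lambda-L\epsilon^2-2\mu\epsilon)a^2\ge\tfrac\lambda2a^2\ge\tfrac\lambda8(a-t)^2.
\]
Otherwise $|a|\le|t|/\epsilon$, and \eqref{eq:taylor} gives $\Phi(t,a-t)\ge\frac\mu2(a-t)^2-K|t|^3$ for a suitable $K$.
\end{proof}

\subsection{Shifting the origin}
To estimate the second term we shall move the origin. We first check that this leaves the energy unchanged.

\begin{lemma}\label{lem:shift}
For every cell $p$ there is an orientation-preserving isometry $F$ of $\CC$, with $F(\Lambda)=\Lambda$ and $F(0)=p$, such that
\[
  y\circ F\in\A\quad\text{and}\quad E(y\circ F;\yh)=E(y;\yh)\qquad\text{for all }y\in\A.
\]
\end{lemma}

\begin{proof}
The half-turn about the midpoint of a bond preserves $\Lambda$ and exchanges the two adjacent cells. Following a chain of adjacent cells, we find a composition of such half-turns that maps $0$ to $p$. It is therefore enough to prove the displayed assertions for a single half-turn $F(x)=w-x$.

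By \eqref{eq:expand},
\[
  \alh_{Fb}=\frac1{2\pi}\im\frac{e_b}{m_b-w}+O(d_b^{-2})=\alh_b+O(d_b^{-2}).
\]
Hence $y\circ F\in\A$ for all $y\in\A$. Since $F$ is an involution, relabelling the bonds by $F$ gives
\[
  E(\yh\circ F;\yh)=E(\yh;\yh\circ F)=-E(\yh\circ F;\yh).
\]
This quantity thus vanishes, and $E(y\circ F;\yh)=E(y\circ F;\yh\circ F)=E(y;\yh)$.
\end{proof}

\subsection{Estimating \texorpdfstring{$\ip{\alh}{\beta}$}{the interaction}}
The following lemma selects the new origin.

\begin{lemma}\label{lem:residue}
Let $N\ge0$, let $p_0,\dots,p_N\in\CC$ be distinct, and let $q_1,\dots,q_N\in\CC$. Then there is an index $j$ such that
\[
  \frac{\prod_{k}|p_j-q_k|}{\prod_{k\ne j}|p_j-p_k|}\ge\frac1{N+1}.
\]
\end{lemma}

\begin{proof}
Expand in partial fractions:
\[
  \frac{(z-q_1)\cdots(z-q_N)}{(z-p_0)\cdots(z-p_N)}=\sum_{j=0}^N\frac{r_j}{z-p_j},
  \qquad r_j=\frac{\prod_k(p_j-q_k)}{\prod_{k\ne j}(p_j-p_k)}.
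\]
Multiplying by $z$ and letting $z\to\infty$ gives $\sum_jr_j=1$. Hence $|r_j|\ge1/(N+1)$ for some $j$.
\end{proof}

We can now prove coercivity up to lattice symmetries.

\begin{theorem}\label{th:coercive}
There are $c_1,c_2>0$, depending only on $\psi$, with the following property. For every $y\in\A$ there are $\tilde y\in\A$ and $\alpha\in[D\tilde y]$ such that
\[
  E(y;\yh)=E(\tilde y;\yh)\ge c_1\|\alpha-\alh\|_2^2-c_2.
\]
\end{theorem}

\begin{proof}
Take $\alpha'\in[Dy]$. By \eqref{eq:B1} it has $N+1$ positive and $N$ negative cores, for some $N\ge0$. Let $p$ be the positive core selected by Lemma \ref{lem:residue}, and let $F$ be the isometry given for $p$ by Lemma \ref{lem:shift}. Put
\[
  \tilde y:=y\circ F,\qquad \alpha:=\alpha'\circ F,\qquad \beta:=\alpha-\alh.
\]
Then $\tilde y\in\A$ has the same energy as $y$. Since $F$ preserves orientation and distances, $\alpha$ has positive cores $0,p_1,\dots,p_N$ and negative cores $q_1,\dots,q_N$ satisfying
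\[
  \frac{|q_1\cdots q_N|}{|p_1\cdots p_N|}\ge\frac1{N+1}.
\]

Now $\curl\beta$ equals $1$ at $p_1,\dots,p_N$, equals $-1$ at $q_1,\dots,q_N$, and vanishes elsewhere. In particular $2N\le3\|\beta\|_2^2$, by \eqref{eq:neutral}. Using $e^{\sqrt{2N}}\ge1+N$, we obtain
\[
  \sum_CG(C)\curl\beta(C)=\log\frac{|q_1\cdots q_N|}{|p_1\cdots p_N|}
  \ge-\log(N+1)\ge-\sqrt{2N}\ge-\sqrt3\,\|\beta\|_2.
\]
Insert this into \eqref{eq:coulomb}, and apply Lemma \ref{lem:lower} with $a=\alpha_b$ and $t=\alh_b$. Then \eqref{eq:split} yields
\[
  E(\tilde y;\yh)\ge c\|\beta\|_2^2-K\sum_b|\alh_b|^3-\mu\big(2\sqrt3\,\kappa+\|\rho\|_2\big)\|\beta\|_2.
\]
Both $\sum_b|\alh_b|^3$ and $\|\rho\|_2$ are finite and independent of $y$, so Young's inequality finishes the proof.
\end{proof}

\subsection{Existence of minimisers}
Each test of global stability involves only finitely many bonds. Pointwise convergence of a minimising sequence is therefore sufficient.

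\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:coercive}, $I:=\inf_{y\in\A}E(y;\yh)$ is finite, and there are $y^n\in\A$ and $\alpha^n\in[Dy^n]$ with
\[
  E(y^n;\yh)\to I\qquad\text{and}\qquad\sup_n\|\alpha^n-\alh\|_2<\infty.
\]
Replacing $y^n$ by its fractional part affects none of these properties. Along a diagonal subsequence, we then have $y^n\to y$ and $\alpha^n\to\alpha$ pointwise.

The conditions defining $[Dy]$ are closed, so $\alpha\in[Dy]$. Fatou's lemma gives $\alpha-\alh\in\ell^2(\Bonds)$, and hence $B[y]=1$ by \eqref{eq:B1}.

Let $v\in\Wz$. Then $y^n+v\in\A$. Since $Dv$ has finite support and $\psi$ is continuous,
\[
  E(y+v;y)=\lim_{n\to\infty}E(y^n+v;y^n)
  =\lim_{n\to\infty}\big[E(y^n+v;\yh)-E(y^n;\yh)\big]\ge I-I=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
Let $y$ and $\alpha$ be as just constructed, and put $\beta:=\alpha-\alh$. By Lemma \ref{lem:coulomb}, the integer-valued function $\curl\beta$ has finite support and sum zero. Adding $1$ to a 1-form on $b$, and $-1$ on $-b$, moves one unit of curl from $b^-$ to $b^+$. Since any two cells are joined by a chain of adjacent cells, finitely many such moves cancel the curl of $\beta$. Thus $\beta+z=Du$ for some finitely supported integer-valued 1-form $z$ and some $u\in\Hs$.

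The form
\[
  D(\yh+u)-Dy=(D\yh-\alh)+z+(\alpha-Dy)
\]
is integer-valued. Hence $\yh+u$, like $y$, is a globally stable equilibrium with net Burgers vector one. By \eqref{eq:cocycle}, $\E(u+v)\ge\E(u)$ for all $v\in\Wz$. Density and continuity (Lemma \ref{lem:ext}) extend this inequality to all $v\in\Hs$.
\end{proof}

\section{Conclusion}

A globally stable screw dislocation exists for every potential satisfying (H1)--(H3), however low the barrier between its wells. The only information needed about the arrangement of the cores is Lemma \ref{lem:residue}. As in \cite{HO}, the result fixes the net Burgers vector and does not assert that the minimiser has exactly one core. The proof relies on the interaction being logarithmic with scalar charges, so models with vector-valued Burgers vectors would require a substitute for that lemma.

\end{document}
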